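\documentclass[11pt,fleqn]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\vp}{\varphi}
\newcommand{\h}{h^{\rm eff}}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{\Large\textsc{A short proof of the weak coupling limit\\ for the renormalized Nelson model}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two particles coupled to a massless scalar field attract each other through the Coulomb potential when the field is fast. C\'ardenas and Mitrouskas proved this for the renormalized Nelson model, with a rate of convergence. We give a short, self-contained proof of their theorem, based on one dressing transformation and one two-boson correction of the effective state. It also improves the bound on the squared error from $\mu^{-1/6}\ln\mu$ to $\mu^{-1/2}$.
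\end{abstract}

\section{Introduction}

A quantum field that propagates much faster than its sources acts on them like an instantaneous pair potential. In the Nelson model \cite{Nelson}, this regime is Davies' \textit{weak coupling limit} \cite{Davies}: the field energy is multiplied by $\mu$, the interaction by $\mu^{1/2}$, and $\mu\to\infty$. For massless bosons without any cutoff, the convergence of the dynamics was established by C\'ardenas and Mitrouskas \cite{CM}. The purpose of this article is to give a simpler proof of their result.

\subsection{The renormalized model}

Let $\mathcal F$ be the bosonic Fock space over $L^2(\R^3)$, with vacuum $\Omega$, and let $\mathscr H=L^2(\R^6)\otimes\mathcal F$. We write $p_j=-i\nabla_{x_j}$, $P^2=p_1^2+p_2^2$ and $T=d\Gamma(|k|)$. The Hamiltonian with ultraviolet cutoff $\Lambda<\infty$ is
\begin{equation}
H^{\rm N}_\Lambda\equiv H_0+\mu^{1/2}\sum_{j=1,2}\int_{|k|\le\Lambda}\frac{dk}{\sqrt{|k|}}\big(e^{-ikx_j}a_k^*+e^{ikx_j}a_k\big),
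\qquad H_0\equiv P^2+\mu T .
\end{equation}
It is self-adjoint on $D(H_0)$. The counterterm is $E_\Lambda\equiv8\pi\mu\ln(1+\Lambda/\mu)+e_0$, where
\begin{equation}\label{e0}
e_0\equiv4\int_{\R^6}\frac{(k\cdot l)^2}{|k|^3(1+|k|)^2\,|l|^3(1+|l|)^2}\,\frac{dk\,dl}{|k|+|l|+|k+l|^2}.
\end{equation}
The renormalized Hamiltonian is defined by the following known statement \cite{Nelson,GW,CM}.

\begin{proposition}\label{prop:def}
There is a semi-bounded self-adjoint operator $H^{\rm N}$ such that, for every $t\in\R$, $e^{-it(H^{\rm N}_\Lambda+E_\Lambda)}\to e^{-itH^{\rm N}}$ strongly as $\Lambda\to\infty$.
\end{proposition}

Our estimates are made at finite $\Lambda$, so the proposition serves only as a definition. For large $\mu$, the case we need, it also follows from these estimates; see Appendix \ref{app}.

\subsection{Main result and discussion}

The effective Hamiltonian, with domain $H^2(\R^6)$, is
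\begin{equation}
\h\equiv P^2-W(x_1-x_2),\qquad W(x)\equiv4\pi^2|x|^{-1}.
\end{equation}

\begin{theorem}\label{thm}
There are $C>0$ and $\mu_0\ge3$ such that, for $\mu\ge\mu_0$, $t\in\R$ and every $\vp\in H^2(\R^6)$ with $\|\vp\|_{L^2}=1$,
\begin{equation}\label{main}
\Big\|\Big(e^{-itH^{\rm N}}-e^{-it\h}\otimes\one\Big)\vp\otimes\Omega\Big\|^2
\le C\Big(\frac{\ln\mu}{\mu}+\frac{|t|}{\mu^{1/2}}\,\|\vp\|_{H^2}\Big).
\end{equation}
\end{theorem}

Since $\|\vp\|_{H^2}\ge1$, the right side is at most $C(1+|t|)\,\mu^{-1/6}\ln\mu\,\|\vp\|_{H^2}$. This is the bound of \cite[Theorem 1.2]{CM}.

\begin{remark}
In the arXiv version of \cite{CM}, the prefactor in \eqref{e0} is printed as $2$. It should be $4$, because there are two particles and two pairings of the bosons for each of them. The pairing factor is present in the proof of \cite[Lemma 4.8]{CM} and is lost in its final rescaling. The value \eqref{e0} also agrees with the one-particle self-energy in \cite[Theorem 2]{HaHS}. Changing $e_0$ multiplies $e^{-itH^{\rm N}}$ by a $\mu$-independent phase, so the convergence can hold for only one value of $e_0$.
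\end{remark}

Let us place the argument in the literature. Davies \cite{Davies} worked at fixed $\Lambda$, and Hiroshima \cite{Hir98,Hir99} let $\Lambda$ grow as a small power of $\mu$. Gubinelli, Hiroshima and L\H{o}rinczi \cite{GHL} treated the semigroup of the renormalized model with massive bosons. For the unitary group of the renormalized massless model, the only proof we know of is that of \cite{CM}. There, only the modes $|k|\ge\mu^{1/3}$ are dressed. The remaining linear coupling is large, and the Coulomb potential has to be extracted from it by an expansion in time. We dress all modes $|k|\ge\mu^{-1}$, after which the remaining linear coupling is small. Table \ref{tab} shows what this saves.

\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|}
\hline
 & \textit{C\'ardenas--Mitrouskas} \cite{CM} & \textit{This article}\\ \hline
Auxiliary scales & $K=\mu^{1/3}$ and $\varepsilon=\mu^{-1}$ & $\mu^{-1}$\\ \hline
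Intermediate dynamics & generated by $H_{\varepsilon,K}$ & none\\ \hline
Coulomb potential & second-order expansion & dressing identity\\ \hline
Comparison of dynamics & two integrations by parts in time & derivative of one overlap\\ \hline
Energy bound & $O(\mu^{1/3})$ & $O(1)$\\ \hline
Squared error & $\mu^{-1/6}\ln\mu$ & $\mu^{-1/2}$\\ \hline
\end{tabular}
\caption{Comparison of the two proofs.}
\label{tab}
\end{table}

The tools themselves are not new. The dressing is due to Gross \cite{Gross} and Nelson \cite{Nelson}. That it produces the pair potential is used in \cite{HiHS} and, for scaling limits in which the cutoff is tied to $\mu$, in \cite{Hir98,Tak}. Inequality \eqref{Qbound} is a version of an estimate of Nelson, and versions that are uniform in the infrared appear in \cite{HiHS,HaHS}. Our corrector corresponds to the two-boson part of the trial state of Hainzl, Hirokawa and Spohn \cite{HaHS}, and to a boundary term in the second integration by parts of \cite{CM}. We use it as in the perturbed test function method \cite{Kurtz}. The expansion of the denominator in \eqref{recoil} follows \cite[Lemma 4.8]{CM}, but Young's inequality replaces the oscillatory integral estimate used there.

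\medskip
\textit{Outline of the proof.} After the dressing, the Hamiltonian reads
\[
H=\h+\mu T+e_0+Q+Q^*+R .
\]
Here $Q^*$ creates a pair of bosons, and $R$ is of order $\mu^{-1/2}$ as a form relative to $H_0+1$. On a state $\vp\otimes\Omega$, the only unwanted terms are therefore $Q^*$ and $e_0$. We add to the state the vector $-H_0^{-1}Q^*\vp\otimes\Omega$, whose norm is $O(\mu^{-1})$. Its image under $H_0$ cancels the $Q^*$ term exactly, and its image under $Q$ cancels the $e_0$ term up to a small error. Energy conservation then gives the theorem.

\smallskip
\textit{Organization of the article.} Section \ref{sec:dress} computes $H$, Section \ref{sec:est} bounds its terms, and Section \ref{sec:proof} proves Theorem \ref{thm}.

\subsection{Notation}

\noindent - We always assume $\mu\ge3$ and $\mu^2\le\Lambda<\infty$. Constants $C,c$ do not depend on $\mu$, $\Lambda$, $t$ or the vectors involved. We put $\omega(k)\equiv\mu|k|$ and $x\equiv x_1-x_2$.

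\smallskip
\noindent - For a function $F$ of $k$, we write $F_j(k)\equiv e^{-ikx_j}F(k)$. We use $a(F)=\int\overline{F(k)}\,a_k\,dk$ and $\phi(F)=a(F)+a^*(F)$. For vector-valued $F$, squared norms are summed over the components.

\smallskip
\noindent - The energy norm is $\|\Psi\|_+\equiv\|(H_0+1)^{1/2}\Psi\|$. We identify $\vp\in L^2(\R^6)$ with $\vp\otimes\Omega$ and take $\|\vp\|_{H^2}\equiv\|(P^2+1)\vp\|$. Thus $\|\vp\|_+^2\le\|\vp\|\,\|\vp\|_{H^2}$.

\section{The dressed Hamiltonian}\label{sec:dress}

Let $\chi$ be the indicator function of the shell $\{\mu^{-1}\le|k|\le\Lambda\}$, and set
\begin{equation}
g\equiv\frac{\mu^{1/2}}{|k|^{1/2}}\one_{|k|\le\Lambda},\qquad
\gamma\equiv(1-\chi)g,\qquad
b\equiv\frac{\chi g}{k^2+\omega},\qquad
f\equiv kb .
\end{equation}
Then $H^{\rm N}_\Lambda=H_0+\phi(g_1+g_2)$. We define the Gross transformation and the dressed Hamiltonian by
\begin{equation}
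U\equiv e^{Y},\qquad Y\equiv a^*(b_1+b_2)-a(b_1+b_2),\qquad H\equiv U(H^{\rm N}_\Lambda+E_\Lambda)U^* .
\end{equation}

\begin{lemma}\label{lem:dress}
Let $A_j\equiv a(f_j)$ and $Q\equiv A_1\cdot A_1+A_2\cdot A_2$. Then $D(H)=D(H_0)$ and
\begin{equation}\label{H}
H=H_0-W(x)+e_0+Q+Q^*+R,
\end{equation}
where, with the Fourier integral understood in the $L^1+L^2$ sense,
\begin{align}
R&\equiv\sum_{j=1,2}\Big(2p_j\cdot A_j+2A_j^*\cdot p_j+2A_j^*\cdot A_j+\phi(\gamma_j)\Big)+v(x),\label{R}\\
v(x)&\equiv8\pi\mu\ln(1+\mu^{-2})+2\int\Big(\frac{1-\chi}{k^2}+\frac{\chi}{(\mu+|k|)^2}\Big)\cos(kx)\,dk .\label{v}
\end{align}
\end{lemma}

\begin{proof}
We first compute on the vectors in $D(H_0)$ with finitely many bosons, which form a core. The commutation relations give $[Y,a_k]=-b_1(k)-b_2(k)$ and $[Y,p_j]=\phi(f_j)$. Moreover, $[Y,\phi(f_j)]=-2\int kb^2(1+\cos kx)\,dk=0$, since the integrand is odd. Hence
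\[
Ua_kU^*=a_k-b_1(k)-b_2(k),\qquad Up_jU^*=p_j+A_j+A_j^* .
\]
Using $A_j\cdot p_j=p_j\cdot A_j-a(k^2b_j)$ and its adjoint, we obtain
\begin{align*}
UP^2U^*&=P^2+Q+Q^*+2\int k^2b^2\,dk\\
&\qquad+\sum_j\Big(2p_j\cdot A_j+2A_j^*\cdot p_j+2A_j^*\cdot A_j-\phi(k^2b_j)\Big),\\
U\mu TU^*&=\mu T-\phi(\omega b_1+\omega b_2)+2\int\omega b^2(1+\cos kx)\,dk,\\
U\phi(g_1+g_2)U^*&=\phi(g_1+g_2)-4\int gb\,(1+\cos kx)\,dk .
\end{align*}
The right sides are $H_0$-bounded, because $b$ is bounded and has compact support on which $\omega\ge1$. So the identities extend to $D(H_0)$, and $U^*$ preserves $D(H_0)$. Replacing $b$ by $-b$ shows that $U$ does too.

Now add the three identities. The field operators combine to $\sum_j\phi(\gamma_j)$, since $g-(k^2+\omega)b=\gamma$. As $\omega b^2=gb-k^2b^2$, the integrals combine to
\[
-2\int gb\,dk-2\int(gb+k^2b^2)\cos(kx)\,dk .
\]
By the definition of $b$,
\[
2\int gb\,dk=8\pi\mu\ln\frac{1+\Lambda/\mu}{1+\mu^{-2}},\qquad
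gb+k^2b^2=\frac{\chi}{k^2}-\frac{\chi}{(\mu+|k|)^2}.
\]
Adding $E_\Lambda$ and using $W(x)=2\int|k|^{-2}\cos(kx)\,dk$ gives \eqref{H}.
\end{proof}

\section{Preliminary estimates}\label{sec:est}

\subsection{Integral estimates}

We have $|f|^2=\chi\,\omega^{1/2}\rho$, where
\[
\rho(k)\equiv\frac{\mu^{1/2}}{|k|^{3/2}(\mu+|k|)^2}=\mu^{-3}\tilde\rho(k/\mu),\qquad
\tilde\rho(k)\equiv\frac1{|k|^{3/2}(1+|k|)^2}.
\]
The function $\tilde\rho$ lies in $L^1\cap L^{4/3}$. Its integrals over $|k|<\mu^{-2}$ and over $|k|>\mu$ are $O(\mu^{-3})$ and $O(\mu^{-1/2})$. Since $\Lambda\ge\mu^2$, scaling gives
\begin{equation}\label{rho}
\|\rho\|_{L^1}\le C,\qquad\|\rho\|_{L^{4/3}}\le C\mu^{-3/4},\qquad\|(1-\chi)\rho\|_{L^1}\le C\mu^{-1/2}.
\end{equation}
In polar coordinates we also find
\begin{equation}\label{int}
\int\frac{|f|^2}{\omega}\le\int\frac{\rho}{\omega^{1/2}}=\frac{4\pi}\mu=\int\frac{\gamma^2}{\omega},\qquad
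\|b\|^2\le\int_{1/\mu}^\infty\frac{4\pi\,dr}{r(\mu+r)}\le\frac{C\ln\mu}{\mu}.
\end{equation}

\subsection{Operator estimates}

Let $\Phi,\Psi\in D(H_0)$. Since $\int\omega(k)\|a_k\Psi\|^2dk\le\|\Psi\|_+^2$, the Cauchy--Schwarz inequality and the commutation relations give
\begin{equation}\label{a}
\|a(F_j)\Psi\|\le\|\omega^{-1/2}F\|\,\|\Psi\|_+,\qquad
\|a^*(F_j)\Psi\|^2=\|F\|^2\|\Psi\|^2+\|a(F_j)\Psi\|^2 .
\end{equation}
Hardy's inequality and the embedding $H^1(\R^3)\subset L^4(\R^3)$, both in the variable $x_1$, give
\begin{equation}\label{pot}
\|W(x)\Psi\|\le C\|\Psi\|_+,\qquad
|\la\Phi,u(x)\Psi\ra|\le C\|u\|_{L^2}\|\Phi\|_+\|\Psi\|_+\quad\text{for }u\in L^2(\R^3).
\end{equation}

\begin{lemma}\label{lem:op}
For $\Phi,\Psi\in D(H_0)$,
\begin{align}
|\la\Phi,R\Psi\ra|&\le C\mu^{-1/2}\|\Phi\|_+\|\Psi\|_+,\label{Rbound}\\
|\la\Phi,Q\Psi\ra|&\le C\big(\|\Phi\|+\mu^{-1}\|\Phi\|_+\big)\|\Psi\|_+ .\label{Qbound}
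\end{align}
Moreover, there is $\mu_0\ge3$, independent of $\Lambda$, such that for $\mu\ge\mu_0$
\begin{equation}\label{energy}
\tfrac12(H_0+1)\le H+c\le C(H_0+1).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{int} and \eqref{a}, both $\|A_j\Psi\|$ and $\|a(\gamma_j)\Psi\|$ are at most $C\mu^{-1/2}\|\Psi\|_+$. This bounds the sum in \eqref{R}. In \eqref{v}, the constant and the integral over $|k|<\mu^{-1}$ are each bounded by $8\pi/\mu$. For $|k|\ge\mu^{-1}$, the bracket is at most $4(\mu+|k|)^{-2}$, which has $L^2$ norm $C\mu^{-1/2}$. Plancherel's theorem and \eqref{pot} now give \eqref{Rbound}.

For \eqref{Qbound}, we order the two annihilated momenta by size. With $f^{<k}(l)\equiv f(l)\one_{|l|<|k|}$, bosonic symmetry gives
\begin{equation}\label{order}
A_j\cdot A_j=2\int e^{ikx_j}f(k)\cdot a(f_j^{<k})\,a_k\,dk .
\end{equation}
Since $\|f^{<k}\|^2\le\omega(k)^{1/2}\|\rho\|_{L^1}$, we get from \eqref{rho}--\eqref{a} that
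\[
\|a^*(f_j^{<k})\Phi\|^2\le C\omega(k)^{1/2}\|\Phi\|^2+C\mu^{-1}\|\Phi\|_+^2 .
\]
Therefore, by the Cauchy--Schwarz inequality in $k$,
\begin{align}
|\la\Phi,A_j\cdot A_j\Psi\ra|^2
&\le4\|\Psi\|_+^2\int\frac{|f(k)|^2}{\omega(k)}\,\|a^*(f_j^{<k})\Phi\|^2\,dk\notag\\
&\le C\|\Psi\|_+^2\int\Big(\rho\,\|\Phi\|^2+\frac{\rho}{\mu\,\omega^{1/2}}\|\Phi\|_+^2\Big)dk,\label{Qint}
\end{align}
and \eqref{Qbound} follows from \eqref{rho} and \eqref{int}.

Finally, \eqref{H} and \eqref{pot}--\eqref{Qbound} imply
\[
|\la\Psi,(H-H_0)\Psi\ra|\le C\|\Psi\|\,\|\Psi\|_++C\mu^{-1/2}\|\Psi\|_+^2 .
\]
For large $\mu$, this is at most $\frac12\|\Psi\|_+^2+C\|\Psi\|^2$, which proves \eqref{energy}.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

For $\vp\in L^2(\R^6)$, the vector $Q^*\vp$ contains exactly two bosons, both with momenta in the support of $\chi$. Such vectors form a reducing subspace for $H_0$, on which $H_0\ge\mu T\ge2$. We can thus define the \textit{corrector}
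\begin{equation}
S\vp\equiv-H_0^{-1}Q^*\vp\in D(H_0),\qquad J\vp\equiv\vp+S\vp .
\end{equation}
The next lemma, proved in Subsection \ref{sec:corr}, says that $J$ almost intertwines $\h$ and $H$.

\begin{lemma}\label{lem:corr}
We have $\|S\|\le C\mu^{-1}$. For $\vp\in H^2(\R^6)$ and $\Psi\in D(H_0)$,
\begin{equation}\label{inter}
|\la\Psi,(HJ-J\h)\vp\ra|\le C\mu^{-1/2}\big(\|\Psi\|_+\|\vp\|_++\|\Psi\|\,\|\vp\|_{H^2}\big).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $\Psi_t\equiv e^{-itH}\vp$ and $\vp_t\equiv e^{-it\h}\vp$. By \eqref{energy} and energy conservation,
\[
\|\Psi_t\|_+^2\le C\|\vp\|_+^2\le C\|\vp\|_{H^2}.
\]
By Hardy's inequality, the graph norm of $\h$ is equivalent to the $H^2$ norm. Hence
\[
\|\vp_t\|_+^2\le\|\vp_t\|_{H^2}\le C\|\vp\|_{H^2}.
\]
The overlap $m(t)\equiv\la\Psi_t,J\vp_t\ra$ satisfies $m(0)=1$. It is differentiable because $\vp\in D(H)\cap D(\h)$, and Lemma \ref{lem:corr} gives
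\[
|m'(t)|=|\la\Psi_t,(HJ-J\h)\vp_t\ra|\le C\mu^{-1/2}\|\vp\|_{H^2}.
\]
It follows that
\begin{equation}\label{dressed}
\|\Psi_t-\vp_t\|^2=2\,{\rm Re}\big(1-m(t)+\la\Psi_t,S\vp_t\ra\big)\le C|t|\,\mu^{-1/2}\|\vp\|_{H^2}+C\mu^{-1}.
\end{equation}

It remains to undo the dressing. For normalized $\psi\in L^2(\R^6)$, the spectral theorem gives $\|(U-1)\psi\|\le\|Y\psi\|\le2\|b\|$. Applying this to $\vp$ and $\vp_t$, we obtain
\[
\big\|e^{-it(H^{\rm N}_\Lambda+E_\Lambda)}\vp-\vp_t\big\|=\|e^{-itH}U\vp-U\vp_t\|\le\|\Psi_t-\vp_t\|+4\|b\| .
\]
We square, insert \eqref{dressed} and \eqref{int}, and let $\Lambda\to\infty$. This proves \eqref{main}.
\end{proof}

\subsection{Estimates for the corrector}\label{sec:corr}

\begin{proof}[Proof of Lemma \ref{lem:corr}]
\textit{The size of $S$.} Put $q\equiv f(k)\cdot f(l)$ and $\sigma\equiv\omega(k)+\omega(l)$. Since $\sigma\ge\omega(k)^{1/2}\omega(l)^{1/2}$, the bounds \eqref{rho} and \eqref{int} give
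\begin{equation}\label{two}
\int\frac{q^2}{\sigma}\,dk\,dl\le C,\qquad\int\frac{q^2}{\sigma^2}\,dk\,dl\le C\mu^{-2}.
\end{equation}
The wave function of $Q^*\vp$ is $\sqrt2\,q\sum_je^{-i(k+l)x_j}\vp$, and $H_0$ acts on it as $P^2+\sigma$. Thus $\|H_0^{-s/2}Q^*\vp\|^2\le8\|\vp\|^2\int q^2\sigma^{-s}\,dk\,dl$ for $s=1,2$. By \eqref{two},
\begin{equation}\label{S}
\|S\vp\|\le C\mu^{-1}\|\vp\|,\qquad\|S\vp\|_+\le C\|\vp\| .
\end{equation}

\textit{The cancellation of $Q^*$.} Since $Q\vp=0$ and $H_0S\vp=-Q^*\vp$, formula \eqref{H} yields
\begin{equation}\label{res}
(HJ-J\h)\vp=RJ\vp+\big(e_0-W(x)+Q^*\big)S\vp-S\h\vp+(e_0+QS)\vp .
\end{equation}
We pair the first three terms with $\Psi$. By \eqref{pot}--\eqref{Qbound} and \eqref{S},
\begin{align*}
|\la\Psi,RJ\vp\ra|&\le C\mu^{-1/2}\|\Psi\|_+\|\vp\|_+,\\
|\la\Psi,(e_0-W(x)+Q^*)S\vp\ra|&\le C\|\Psi\|_+\big(\|S\vp\|+\mu^{-1}\|S\vp\|_+\big)\le C\mu^{-1}\|\Psi\|_+\|\vp\|,\\
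|\la\Psi,S\h\vp\ra|&\le C\mu^{-1}\|\Psi\|\,\|\vp\|_{H^2}.
\end{align*}

\textit{The cancellation of $e_0$.} Only the last term of \eqref{res} is left. Let
\[
L\equiv\sigma+|k+l|^2,\qquad
L_j\equiv e^{i(k+l)x_j}(P^2+\sigma)e^{-i(k+l)x_j}=L+P^2-2(k+l)\cdot p_j .
\]
Annihilating both bosons of $S\vp$ gives
\begin{equation}\label{QS}
QS\vp=-2\sum_{j,n=1,2}\int q^2\,e^{i(k+l)(x_n-x_j)}L_j^{-1}\vp\,dk\,dl .
\end{equation}
We have $L\ge\sigma$, $L_j\ge\sigma$ and $|k+l|\le\sigma/\mu$. The resolvent identity therefore implies
\begin{equation}\label{recoil}
\|(L_j^{-1}-L^{-1})\vp\|\le\frac{\|(L_j-L)\vp\|}{\sigma^2}\le\Big(\frac1{\sigma^2}+\frac2{\mu\sigma}\Big)\|\vp\|_{H^2}.
\end{equation}
We replace $L_j$ by the number $L$ in \eqref{QS} and bound the error with \eqref{two}. In terms of the even function $u(y)\equiv4\int e^{i(k+l)y}\,q^2L^{-1}\,dk\,dl$, the result is
\begin{equation}\label{QSu}
\big\|QS\vp+u(0)\vp+u(x)\vp\big\|\le C\mu^{-1}\|\vp\|_{H^2}.
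\end{equation}
Here $u(0)$ comes from the terms with $n=j$, and $u(x)$ from those with $n\ne j$. Now $q^2L^{-1}=\chi(k)\chi(l)\,w(k,l)$, where
\[
w(k,l)\equiv\frac{\mu^2(k\cdot l)^2}{|k|^3(\mu+|k|)^2\,|l|^3(\mu+|l|)^2\,L}\le\rho(k)\rho(l).
\]
Rescaling $k$ and $l$ by $\mu$ shows that $4\int w\,dk\,dl=e_0$. Also, the Fourier transform of $u$ is bounded by $C\rho*\rho$. So \eqref{rho} and Young's convolution inequality give
\[
|e_0-u(0)|\le8\|\rho\|_{L^1}\|(1-\chi)\rho\|_{L^1}\le C\mu^{-1/2},\qquad
\|u\|_{L^2}\le C\|\rho\|_{L^{4/3}}^2\le C\mu^{-3/2}.
\]
Together with \eqref{QSu} and \eqref{pot}, these bounds show that $|\la\Psi,(e_0+QS)\vp\ra|$ is also bounded by the right side of \eqref{inter}.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:def} for large $\mu$}\label{app}

For completeness, we deduce the existence of $H^{\rm N}$ from Lemma \ref{lem:op} by Nelson's argument \cite{Nelson}. Fix $\mu\ge\mu_0$, display the cutoff as a subscript, and let $\Lambda'\ge\Lambda\ge\mu^2$.

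The function $f_{\Lambda'}-f_\Lambda$ and the Fourier transform of $v_{\Lambda'}-v_\Lambda$ are supported in $|k|\ge\Lambda$, and the latter is bounded by $C|k|^{-2}$. The difference $Q_{\Lambda'}-Q_\Lambda$ is obtained by restricting \eqref{order} to $\Lambda<|k|\le\Lambda'$, so only this region contributes to \eqref{Qint}. The proof of Lemma \ref{lem:op}, applied to these differences, thus produces tails of convergent integrals. Hence
\[
|\la\Phi,(H_{\Lambda'}-H_\Lambda)\Psi\ra|\le\delta(\Lambda)\|\Phi\|_+\|\Psi\|_+,\qquad\text{with }\delta(\Lambda)\to0\text{ as }\Lambda\to\infty .
\]

By \eqref{energy}, the operator $Z_\Lambda\equiv(H_\Lambda+c)^{-1}$ satisfies $\|Z_\Lambda\Psi\|_+\le2\|\Psi\|$ and $Z_\Lambda\ge C^{-1}(H_0+1)^{-1}$. The resolvent identity gives $\|Z_{\Lambda'}-Z_\Lambda\|\le4\delta(\Lambda)$, so $Z_\Lambda$ converges in norm to a positive injective operator $Z$. Then $H_\infty\equiv Z^{-1}-c$ is self-adjoint and semi-bounded, and it is the norm resolvent limit of $H_\Lambda$. In particular, $e^{-itH_\Lambda}\to e^{-itH_\infty}$ strongly. Finally, $b_\Lambda$ converges in $L^2$, so the Weyl operators $U_\Lambda$ converge strongly to a unitary operator $U_\infty$. The proposition follows with $H^{\rm N}=U_\infty^*H_\infty U_\infty$. \qed

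\end{document}
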